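\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[The reconstruction theorem for Morse $2$-functions]{A direct proof of the reconstruction theorem for Morse $2$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gay and Kirby showed that a Morse $2$-function on a $4$-manifold, with simply connected regions and fibers of genus at least two, is determined by its fold graph, attaching circles and gluing maps. We give a proof that starts at the cusps and crossings instead of ending there, and for that reason needs no Cerf theory.
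\end{abstract}

\maketitle

Throughout, $X$ is a $4$-manifold and $\Sigma$ is a surface, both smooth, compact, connected and oriented. A \emph{Morse $2$-function} is a generic map $f\colon X\to\Sigma$, and as in \cite{GK} we always take it to be indefinite and to have connected fibers. Near a critical point there are then coordinates in which $f(t,x,y,z)=(t,s)$, where
\[
 s=x^2+y^2-z^2 \quad\text{(fold)}\qquad\text{or}\qquad
 s=x^3-3tx+y^2-z^2\quad\text{(cusp)}.
\]
A fiber contains at most one critical point, except over a \emph{crossing}, where it contains two fold points. These have the form above in a common chart on $\Sigma$, with $s$ and $t$ exchanged for one of them; see \cite[Section~2]{BeH}. The critical values form the \emph{fold graph} $\Gamma$, whose vertices are the cusps and crossings. The components of $\Sigma\setminus\Gamma$ are the \emph{regions}. Each edge is co-oriented from its \emph{upper} side to its \emph{lower} side, where the fiber genus is smaller by one. We allow $\partial\Sigma\neq\emptyset$ with the usual conventions: $\partial X=f^{-1}(\partial\Sigma)$, the vertices are interior, and $f$ and $\Gamma$ are transverse to $\partial\Sigma$.

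A \emph{marking} of a region $R$ is an orientation-preserving identification of one fiber over $R$ with a standard surface $F_R$. If $R$ is simply connected, it identifies every fiber over $R$ with $F_R$, up to isotopy. Let $e$ be an edge with upper region $R$ and lower region $Q$. Over a short arc across $e$ lies a cobordism $W_e$ from $F_R$ to $F_Q$, made of one $2$-handle attached along a nonseparating circle $C_e\subset F_R$, the \emph{attaching circle}. Let $S_e\subset F_R$ be the complement of an open annulus about $C_e$. Gradient flow in $W_e$ gives an embedding $j_e\colon S_e\to F_Q$ onto the complement of two disks. We call $j_e$ the \emph{gluing map}, since after capping off $\partial S_e$ it identifies the surgered surface with $F_Q$.

\begin{theorem}[Gay and Kirby {\cite[Theorem~1]{GK}}]\label{T:main}
Let $f\colon X\to\Sigma$ and $f'\colon X'\to\Sigma$ be Morse $2$-functions whose regular fibers have genus greater than one and whose regions are simply connected. Suppose that, for some choice of markings, they have the same
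\begin{enumerate}
\item co-oriented fold graph $\Gamma$,
\item standard fibers $F_R$,
\item attaching circles $C_e$, and
\item gluing maps $j_e$,
\end{enumerate}
the last two up to isotopy. Then there are orientation-preserving diffeomorphisms $\Phi\colon X\to X'$ and $\phi\colon\Sigma\to\Sigma$ with $f'\Phi=\phi f$.
\end{theorem}

\begin{remark}\label{R:basis}
In \cite{GK} a gluing map is written down by drawing the curves $A_i,B_i$ that it sends to a standard basis, and the proof there treats these curves as specifying the map. They have to be understood in that sense. The curves by themselves do not detect a Dehn twist about a separating circle disjoint from them, and an example at the end of this note shows that the theorem would be false if such twists were ignored. If only curves are to be recorded, one can use an oriented chain of $2g$ curves in the genus $g$ surface $F_Q$. Its complement is a disk, so its preimage does determine the map.
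\end{remark}

\begin{remark}
The proof in \cite{GK} builds $X$ over the regions, then across the edges, and finally over disks around the vertices. It must therefore show that the filling over each disk is unique relative to its boundary. This is assembled from three uniqueness statements for extensions. Two of them belong to Cerf theory: they concern paths of functions that cancel two critical points or exchange their heights.

We work in the opposite order. Over a vertex we then need only \emph{one} isomorphism, with no boundary condition, and the normal forms provide it. Both Cerf-theoretic statements drop out, as does the assembly. The only uniqueness statement left, Lemma~\ref{L:iso}, is about a fixed Morse function with one critical point.
\end{remark}

\begin{remark}
Related classifications were proved by Behrens \cite{Be} for one embedded cusped circle, and by Baykur and Hayano \cite[Theorem~3.9]{BaH} for one fold circle together with Lefschetz singularities. Matching normal forms and extending by parallel transport is a standard device, found in \cite{BaH} and in Saeki's work on singular fibers \cite{Sa}. Lemma~\ref{L:iso} is the counterpart of the observation in \cite{GK} that isotopic maps which match attaching circles are isotopic through such maps. Its first step is an elementary case of J\"anich's reduction of the symmetries of a singularity to a compact group \cite{Ja}, which we obtain by the familiar rescaling trick.
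\end{remark}

We quote three classical facts about a closed oriented surface $F$ of genus greater than one.
\begin{enumerate}
\item[(A)] The group $\Diff_0(F)$ of diffeomorphisms homotopic to the identity is contractible \cite{EE}. In particular, homotopic diffeomorphisms are isotopic.
\item[(B)] Let $a,b$ be nonisotopic essential circles that are disjoint or cross once. If $a',b'$ is another such pair, with $a'$ isotopic to $a$ and $b'$ isotopic to $b$, then a single ambient isotopy takes $a$ to $a'$ and $b$ to $b'$ \cite[Lemma~2.9]{FM}.
\item[(C)] Let $S\subset F$ be the complement of an open nonseparating annulus. The mapping classes of $S$ rel $\partial S$ that become trivial in $F$ are the powers of $T_1T_2^{-1}$, where $T_1,T_2$ are the Dehn twists about the two boundary circles \cite[Theorem~3.18]{FM}.
\end{enumerate}

We begin one dimension down, with the cobordism $W=W_e$ and its Morse function $h\colon W\to[-\eps,\eps]$. Near the critical point $h=x^2+y^2-z^2$. For small $s>0$ the level $h^{-1}(s)$ is an upper fiber, and its attaching circle is $\{z=0\}$. An \emph{automorphism} of $W$ is a diffeomorphism preserving $h$.

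\begin{lemma}\label{L:iso}
Let $\psi$ be an automorphism of $W$ that is isotopic to the identity on the upper fiber. Then, after shrinking $\eps$, it is isotopic to the identity through automorphisms.
\end{lemma}

\begin{proof}
First we make $\psi$ the identity near the critical point. On a small ball, the embeddings $w\mapsto\psi(rw)/r$ preserve the quadratic form $h$. As $r$ goes from $1$ to $0$ they form a smooth path from $\psi$ to its derivative at the origin, which lies in $O(2,1)$. Continue the path in $O(2,1)$ to a matrix $\diag(1,\pm1,\pm1)$. The velocity field of this path annihilates $h$ and vanishes at the origin, and this remains true after multiplying it by a cutoff function equal to $1$ near the origin. Integrating, we deform $\psi$ through automorphisms until it equals $\diag(1,\pm1,\pm1)$ near the origin. On an upper fiber $\psi$ fixes the nonzero homology class of $\{z=0\}$, so the first sign is $+$. It preserves the orientation of that fiber, so the second sign is $+$ too.

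Now $\psi$ is the identity near a ball $B=\{|w|\le\delta\}$. Take $\eps<\delta^2$, so that all levels are transverse to $\partial B$. The part of $W$ outside $B$ is then a product $[-\eps,\eps]\times S$, where $S$ is the upper fiber minus an annulus about the attaching circle. So automorphisms equal to the identity near $B$ are the same thing as paths $[-\eps,\eps]\to G$, where $G$ is the group of diffeomorphisms of $S$ equal to the identity near $\partial S$.

One such automorphism $\tau$ rotates each sphere $|w|=r$ about the $z$-axis through an angle $\lambda(r)$, which falls from $2\pi$ to $0$ just outside $B$. It acts on $S$ as $(T_1T_2^{-1})^{\pm1}$, and scaling $\lambda$ to zero joins it to the identity through automorphisms of $W$. By (C), after composing $\psi$ with a power of $\tau$ we may assume that its path lies in the identity component of $G$. Contract this path to a point, and move the point to the identity.
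\end{proof}

The gluing maps are used only in the next lemma, where $W_e$ and $W'_e$ are the cobordisms of the maps $f$ and $f'$ in Theorem~\ref{T:main}. Call a diffeomorphism between corresponding regular fibers of $f$ and $f'$ \emph{marked} if, read through the markings, it lies in $\Diff_0(F_R)$.

\begin{lemma}\label{L:down}
A level-preserving diffeomorphism $\Psi\colon W_e\to W'_e$ that is marked on the upper fiber is marked on the lower fiber.
\end{lemma}

\begin{proof}
Identify the ends of both cobordisms with $F_R$ and $F_Q$. In each cobordism the flow gives a homotopy from the inclusion $i\colon S_e\to F_R$ to $j_e$. As maps into $W'_e$, therefore,
\[
 \Psi j_e\simeq\Psi i\simeq i\simeq j_e .
\]
Since $W'_e$ is built from the connected surface $F_Q$ by adding a $1$-handle, it retracts onto $F_Q$. Hence $\Psi j_e\simeq j_e$ in $F_Q$. But $j_e$ is surjective on fundamental groups, so $\Psi|F_Q$ induces an inner automorphism of $\pi_1F_Q$ and is homotopic to the identity.
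\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Put an extra vertex on each component of $\Gamma$ that has none. We may assume that at each vertex $f$ and $f'$ take their normal forms in the same chart on $\Sigma$. Indeed, each normal form has a symmetry reversing the orientation of the base: $t\mapsto-t$ at a fold, $(x,y,z)\mapsto(-x,z,y)$ at a cusp, and exchange of the two folds at a crossing. So both charts can be taken positively oriented, and then the change of chart preserves each half-edge. These germs extend, first along the edges and then over the remaining disks, to a diffeomorphism $\phi$ of $\Sigma$ preserving every edge and region. Replace $f'$ by $\phi^{-1}f'$.

A \emph{marked isomorphism} over $U\subset\Sigma$ is a diffeomorphism $\Phi\colon f^{-1}(U)\to f'^{-1}(U)$ that satisfies $f'\Phi=f$ and is marked on every regular fiber. We construct one over $\Sigma$ in three steps.

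\smallskip
\emph{Vertices.} Let $D$ be a small round disk about a vertex $v$. Let $B\subset f^{-1}(D)$ be the union of the sets $\{y^2+z^2\le\delta^2\}$ in the one or two charts above $v$. The fiber over $v$ is transverse to $\{y^2+z^2=\delta^2\}$. If we choose $\delta$ small and then $D$ small, $B$ is compact, and by Ehresmann's theorem the closure $E$ of $f^{-1}(D)\setminus B$ is a bundle over $D$. Define $B'$ and $E'$ in the same way. Let $\chi$ be the map from a neighborhood of $B$ to a neighborhood of $B'$ that is the identity in coordinates.

Choose $p\in D$ in the sector of highest genus, and let $F$ and $F'$ be the fibers over $p$. Then $N=B\cap F$ is a regular neighborhood of the attaching circles of the edges bounding that sector. In a fold chart it is an annulus about $\{z=0\}$. In a cusp chart the fibers of $B$ over $t<0$ are graphs over a disk in the $(y,z)$-plane, so $N$, which has one more handle, is a one-holed torus. Taking $p=(t,0)$ with $t>0$, its attaching circles are
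\[
 a=\{y=0,\ z^2=x^3-3tx,\ x\le0\},\qquad
 b=\{z=0,\ y^2=3tx-x^3,\ x\ge0\},
\]
and they cross once.

Let $\theta\colon F\to F'$ be a marked diffeomorphism. Since $f$ and $f'$ have the same attaching circles, $\theta$ and $\chi$ send each of these circles to isotopic circles. When there are two circles they are not isotopic to each other: at a cusp they cross once, and at a crossing their union is nonseparating, because the fibers are connected. By (B) we may isotope $\theta$ so that each circle has the same image under $\theta$ as under $\chi$.

Next we match orientations, using the reflections $y\mapsto-y$ and $z\mapsto-z$, which preserve $f$ and $B$. At a fold, the first reverses the circle, while the second fixes it and exchanges its sides. At a cusp, each reverses one of $a,b$ and fixes the other. After composing $\chi$ with reflections, $\chi^{-1}\theta$ therefore preserves the orientations of the circles and of the surface near them. By uniqueness of regular neighborhoods, a further isotopy of $\theta$ makes $\theta=\chi$ near $N$.

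Choose connections on $E$ and $E'$ that are tangent to the boundaries $E\cap B$ and $E'\cap B'$, and that correspond under $\chi$ near them. Parallel transport along straight segments from $p$ extends $\theta$ to a bundle isomorphism $E\to E'$, equal to $\chi$ near $E\cap B$. Together with $\chi$ this defines $\Phi$ over $D$. It is marked over the sector containing $p$. Every other sector is reached from that one by crossing edges downward, so $\Phi$ is marked over all of $D$ by Lemma~\ref{L:down}.

\smallskip
\emph{Edges.} Let $J$ be a compact interval in an edge $e$ that avoids the vertices and reaches into the vertex disks. Let $J\times[-\eps,\eps]$ be a thin band about $J$. The coordinate vector field in the $J$ direction is tangent to $e$, so it lifts locally to $X$. This is clear at regular points, and in a fold chart $\alpha\partial_t+\beta s\partial_s$ lifts to $\alpha\partial_t+\frac{\beta}{2}(x\partial_x+y\partial_y+z\partial_z)$. A partition of unity gives a global lift, whose flow identifies $f$ over the band with $\id_J\times h$ on $J\times W_e$. The same holds for $f'$.

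An isomorphism over the band is thus a path, parametrized by $J$, of level-preserving diffeomorphisms $W_e\to W'_e$. The first step prescribes a short piece of this path at each end of $J$. Both pieces are marked, so by Lemma~\ref{L:iso} they can be joined after shrinking $\eps$; reparametrize to make the junctions smooth. If one end of $J$ lies on $\partial\Sigma$, simply continue the piece at the other end by a constant path. By continuity the whole path is marked. We now have a marked isomorphism $\Phi$ over a neighborhood of $\Gamma$.

\smallskip
\emph{Regions.} Over a region $R$, trivialize both bundles compatibly with the markings. (If $R=S^2$, they are trivial by (A).) On the part of $R$ near $\Gamma$, the isomorphism $\Phi$ is a smooth map into $\Diff_0(F_R)$. By (A), after shrinking the neighborhood of $\Gamma$, this map extends to all of $R$, and by approximation the extension can be taken smooth. This defines $\Phi$ over $\Sigma$.
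\end{proof}

Finally, here is the example promised in Remark~\ref{R:basis}. Let $F$ have genus two, and let $T$ be the Dehn twist about an essential separating circle $\gamma$. For $n=0,1$, let $X_n$ be the product of the mapping torus of $T^n$ with a circle, so that $X_n$ is an $F$-bundle over $S^1\times S^1$. Choose disjoint disks $\Delta_1,\Delta_2\subset F$ away from the support of $T$. Let $u_i\colon\Delta_i\times S^1\to S^1$ be the projection, modified in a small interior ball to have a cancelling pair of critical points of indices $1$ and $2$. On $\Delta_i\times S^1\times S^1\subset X_n$, replace the $i$th coordinate $t_i$ of the bundle projection by $u_i(w,t_i)$, where $w\in\Delta_i$. The result is a Morse $2$-function $f_n$. Its fold graph consists of two meridians and two longitudes, and its four regions are rectangles with fibers of genus $2$, $3$, $3$ and $4$.

One gets $f_1$ from $f_0$ by cutting along the preimage of a circle, parallel to one of the fold circles and on its lower side, and regluing by $T$. The only effect on the data is that the two gluing maps along that fold circle are followed by a twist about $\gamma$. In both lower fibers $\gamma$ separates, so we can choose their markings to make $\gamma$ disjoint from the standard basis. Then $f_0$ and $f_1$ have the same fold graph, fibers, attaching circles and curves $A_i,B_i$. However, the center of $\pi_1X_0$ is $\Z^2$, whereas the center of $\pi_1X_1$ is $\Z$, because $\pi_1F$ has trivial center and no nonzero power of $T$ acts on it by an inner automorphism. So $X_0$ and $X_1$ are not even homotopy equivalent.

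This example uses a nontrivial loop in the base. Can two nondiffeomorphic $4$-manifolds share all of these curves, under the hypotheses of Theorem~\ref{T:main}, when the base is $S^2$?

\begin{thebibliography}{9}

\bibitem{BaH} R.\,\.I. Baykur and K. Hayano, \emph{Broken Lefschetz fibrations and mapping class groups}, Geom. Topol. Monogr. 19 (2015); arXiv:1410.5531.

\bibitem{Be} S. Behrens, \emph{On $4$-manifolds, folds and cusps}, Pacific J. Math. 264 (2013); arXiv:1205.5192.

\bibitem{BeH} S. Behrens and K. Hayano, \emph{Elimination of cusps in dimension $4$ and its applications}, Proc. London Math. Soc. 113 (2016); arXiv:1210.5948.

\bibitem{EE} C.\,J. Earle and J. Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geometry 3 (1969), 19--43.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

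\bibitem{GK} D.\,T. Gay and R. Kirby, \emph{Reconstructing $4$-manifolds from Morse $2$-functions}, Geom. Topol. Monogr. 18 (2012), 103--114; arXiv:1202.3487.

\bibitem{Ja} K. J\"anich, \emph{Symmetry properties of singularities of $C^\infty$-functions}, Math. Ann. 238 (1978), 147--156.

\bibitem{Sa} O. Saeki, \emph{Topology of singular fibers of differentiable maps}, Lecture Notes in Mathematics 1854, Springer, 2004.

\end{thebibliography}

\end{document}
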